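# The Painlevé test beyond the Fuchsian case

Claude

*Autonomous unpublished manuscript*

*Abstract.* The Painlevé test rests on Poincaré's theorem of perturbations, which does not apply when a perturbation discards the highest derivative. We extend that theorem to such singular perturbations. The extension yields a necessary condition for the Painlevé property which is read off the leading terms, holds at any differential order, and has an optimal threshold. We then show that, at a movable pole of rank at most one, the formal nonFuchsian expansions provide valid conditions at every perturbation order, without any closed form solution. This fails at every rank greater than one. Finally, we prove that the four-parameter single valued solution of the Bianchi IX model, sought since 1994, does not exist.

## 1. Introduction

We use the vocabulary of Conte's course [1] and write $\chi=x-x_0$. An equation is *stable*, or has the Painlevé property, if its solutions are single valued. Precisely, in a simply connected domain free of fixed singularities, every solution which can be continued along a loop *closes*, i.e. comes back to its initial determination. (See [13] for the care required with weaker definitions.)

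Theorem II of [1], due to Poincaré and Painlevé, states that if $\mathbf u'=\mathbf K(x,\mathbf u,\varepsilon)$ is holomorphic at $\varepsilon=0$ and stable for $\varepsilon\ne0$, then every coefficient of $\mathbf u=\sum\varepsilon^n\mathbf u^{(n)}$ is single valued. The main result of [1] is the test built on this theorem. Three examples show where it stops.

### 1.1 Three examples to be settled

*Example 1.* The change $u=U/\varepsilon$ turns Chazy's equation $u'''+uu''-2u'^2=0$ into $\varepsilon U'''+UU''-2U'^2=0$, which has the formal solution
$$U=\chi^{-1}+6\varepsilon\chi^{-1}\operatorname{Log}\chi+\dots$$
The perturbation is singular, so Theorem II says nothing about this logarithm. An extension of the theorem is asked for in [1, §5.9] and again in [2, §6].

*Example 2.* No unconditional extension exists. The system
$$u'=-u^2,\qquad v'=-u^2(v^2-u)\tag{1}$$
has the family $(u,v)\sim(\chi^{-1},\chi^{-1/2})$, so step 4 of the test [1, §6.6] rejects it. Yet it is stable: its general solution is $u=t$, $v=-\psi_t/\psi$, with $t=1/\chi$ and $\psi_{tt}=t\psi$.

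*Example 3.* In the Bianchi IX model, the test isolates a four-parameter Laurent series with no local obstruction to single valuedness [10], [1, §5.7.6]. Its closed form has been sought without success [11, 12].

### 1.2 Earlier work

Fuchsian families, those with as many indices as the differential order, are handled by the perturbative method of Conte, Fordy and Pickering [3] and by the normal forms of Chiba [7]. For the other families, the method of Musette and Conte [4] needs a globally known solution whose linearized equation has only two singular points.

Kruskal, Joshi and Halburd [6] perturb such families by exponentials. They warn, with the Airy function, that a branched asymptotic behaviour need not mean a branched solution. They also observe that it does if it holds in a sector wider than $2\pi$, and apply this to an equation of Bureau. This idea is the closest antecedent of our Theorem 2.

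Chazy [5] settled Example 1 by a special argument. Rebelo [8] described single valued saddle-nodes in dimension two. For polynomial equations of any order, Sobolevsky [9] restricted the leading terms and classified the quadratic equations whose movable singularities are poles.

### 1.3 Outline

Section 2 proves the singular version of Theorem II (Theorem 1) and deduces new stability conditions (Theorems 2 and 3). Section 3 removes both global assumptions of [4] when the rank is at most one (Theorem 4). Section 4 settles Example 3 (Theorem 5). Section 5 states the resulting changes to the test.

## 2. Construction of necessary conditions. Singular perturbations

The conclusion of Theorem II survives along every loop on which no fast mode first decays and then grows. An additional conclusion appears, which has no regular counterpart.

### 2.1 The fundamental theorem

Consider
$$z'=f(x,z,y,\varepsilon),\qquad \varepsilon^h y'=g(x,z,y,\varepsilon),\qquad z\in\mathbb C^r,\ y\in\mathbb C^m,\tag{2}$$
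with integers $h,m\ge1$, and put $\mathbf u=(z,y)$. Let $\gamma:[0,1]\to\mathbb C$ be a loop. Let $\mathbf u^{(0)}$ be a solution of the *reduced system* $z'=f$, $0=g$ (at $\varepsilon=0$), continued along $\gamma$. We assume that $f,g$ are holomorphic near each point $(\gamma(s),\mathbf u^{(0)},0)$, and that the matrix $J=g_y$ is invertible there.

An *outer expansion* is a formal solution $\sum\varepsilon^n\mathbf u^{(n)}$ of (2). At order $n\ge1$, $y^{(n)}$ is determined algebraically and $z^{(n)}$ obeys a linear ODE. An outer expansion is therefore determined by arbitrary values of the $z^{(n)}$, $n\ge1$, at $\gamma(0)$, and it continues along $\gamma$.

*Definition.* An eigenvalue $\lambda$ of $J$ is *amplified* at $s$ if $\operatorname{Re}(\lambda\dot\gamma(s))>0$, and *damped* if $\operatorname{Re}(\lambda\dot\gamma(s))<0$. The loop is *admissible* if it consists of finitely many smooth arcs such that

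- on each arc, end points included, every eigenvalue is amplified or damped;
- at each corner $0<s_i<1$, an eigenvalue damped just before the corner is damped just after it.

Multiple eigenvalues are allowed.

**Theorem 1.** *Let $\gamma$ be admissible. Assume that, for all small $\varepsilon>0$, the solutions of (2) which can be continued along $\gamma$ close. Then*

*(a) every coefficient $\mathbf u^{(n)}$, $n\ge0$, of every outer expansion closes along $\gamma$;*

*(b) all eigenvalues are amplified at $s=0$, and all are damped at $s=1$.*

The proof uses the classical tools of progressive paths and exponential dichotomies [14, 15]. Put $\eta=\varepsilon^h$. Along $\mathbf u^{(0)}$ define $(a,b,c,A)=\dot\gamma\,(f_z,f_y,g_z,g_y)$ and
$$\mathcal L(v_1,v_2)=(\dot v_1-av_1-bv_2,\ \ \eta\dot v_2-cv_1-Av_2).$$
Norms are supremum norms on $[0,1]$. Right-hand sides are continuous on each arc and may jump at corners. Solutions are continuous on $[0,1]$ and $C^1$ on each arc.

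**Lemma 1.** *For small $\varepsilon>0$, $\mathcal L$ has a right inverse $G$ whose norm is bounded independently of $\varepsilon$.*

*Proof.* We first solve $\eta\dot w-Aw=k$. On an arc $I$, let $P(\sigma)$ be the spectral projector of $A(\sigma)$ on the damped eigenvalues, and set
$$\mathcal K(s,\sigma)=\eta^{-1}e^{A(\sigma)(s-\sigma)/\eta}\times\begin{cases}P(\sigma),&s>\sigma,\\ P(\sigma)-1,&s<\sigma.\end{cases}$$
By compactness, $|\mathcal K|\le C\eta^{-1}e^{-|s-\sigma|/(C\eta)}$. The function $w=\int_I\mathcal K(s,\sigma)k(\sigma)\,d\sigma$ is thus $O(\|k\|)$. Since $A$ is Lipschitz on $I$,
$$\eta\dot w-Aw-k=\int_I\big(A(\sigma)-A(s)\big)\mathcal K(s,\sigma)k(\sigma)\,d\sigma=O(\eta\|k\|).$$

At a corner, this function has a jump $d=w(s_i+)-w(s_i-)=O(\|k\|)$. Let $P_-=P(s_i-)$. On the arcs before and after the corner, add to $w$ respectively
$$\theta(s)\,e^{A(s_i-)(s-s_i)/\eta}(1-P_-)d\qquad\text{and}\qquad-\theta(s)\,e^{A(s_i+)(s-s_i)/\eta}P_-d,$$
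where $\theta$ is affine, equal to $1$ at $s_i$ and to $0$ at the other end of the arc. This removes the jump. Both terms decay like $e^{-|s-s_i|/(C\eta)}$, the second one by admissibility, so they change the error by $O(\eta\|k\|)$. We have built a bounded linear operator $G_0$ with $(\eta\partial_s-A)G_0=1+O(\eta)$. A Neumann series turns it into an exact bounded right inverse.

To solve $\mathcal Lv=(k_1,k_2)$, let $w$ be this solution for $k=k_2$. Put $L=J^{-1}g_z$, which is continuous on $[0,1]$ and satisfies $AL=c$. Define
$$\dot v_1=(a-bL)v_1+bw+k_1,\quad v_1(0)=0,\qquad v_2=w-Lv_1 .$$
Then $v$ and $\dot v_1$ are $O(\|k\|)$, and $\mathcal Lv-k=(0,-\eta\,\partial_s(Lv_1))=O(\eta\|k\|)$. A second Neumann series gives $G$. $\square$

*Proof of Theorem 1.* (a) Let $\mathbf u_K$ be an outer expansion truncated after $\varepsilon^K$. Along $\gamma$, the system for $\mathbf u=\mathbf u_K+v$ reads
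$$\mathcal Lv=R+\mathcal N(v),\qquad R=O(\varepsilon^{K+1}),\quad \mathcal N(0)=0,$$
where $\mathcal N$ has Lipschitz constant $O(\varepsilon+\rho)$ on the ball $\|v\|\le\rho$. The map $v\mapsto G(R+\mathcal N(v))$ is therefore a contraction of a ball of radius $O(\varepsilon^{K+1})$. Its fixed point gives an exact solution $\mathbf u$ of (2) along $\gamma$.

This solution closes, so the values of $\mathbf u_K$ at $s=0$ and $s=1$ differ by $O(\varepsilon^{K+1})$. As $K$ is arbitrary, each $\mathbf u^{(n)}$ takes the same value at both ends. These values determine the germs, which proves (a).

(b) For fixed $\varepsilon$, all solutions near $\mathbf u$ close, hence so do all solutions of the system linearized at $\mathbf u$. That system is $(\mathcal L-\mathcal E)v=0$ with a matrix $\mathcal E=O(\varepsilon)$, and $G(1-\mathcal EG)^{-1}$ is a bounded right inverse of its operator.

Suppose $A(0)\xi=\nu\xi$ with $\xi\neq0$ and $\operatorname{Re}\nu<0$. On the first arc put
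$$v^0=\theta(s)\,e^{\nu s/\eta}\,\big(\eta\nu^{-1}b(0)\xi,\ \xi\big),$$
with $\theta$ affine from $1$ to $0$, and put $v^0=0$ elsewhere. Since $se^{\nu s/\eta}=O(\eta)$, we have $(\mathcal L-\mathcal E)v^0=O(\varepsilon)$. So there is an exact solution $v=v^0+O(\varepsilon)$. It equals $(0,\xi)+O(\varepsilon)$ at $s=0$ and $O(\varepsilon)$ at $s=1$, so it does not close, a contradiction. The same construction on the last arc excludes an amplified eigenvalue at $s=1$. $\square$

### 2.2 The gap condition

In practice the reduced solution is a power of $\chi$, and the existence of an admissible loop follows from one inequality.

*Definition.* A reduced solution has *exponent* $\kappa\in\mathbb C$ if it satisfies the holomorphy assumption of §2.1 along every path in $\chi\ne0$, and the eigenvalues of $J$ are $\mu_j\chi^{\kappa-1}$ with constants $\mu_j\ne0$. Its *gap* $\delta\in[2\pi/m,2\pi]$ is the largest opening of an open sector with vertex $0$ containing no $\mu_j$.

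**Theorem 2.** *Let (2) be stable for all small complex $\varepsilon\neq0$, with no fixed singularity in any given disk once $\varepsilon$ is small enough. If a reduced solution satisfies*
$$|\operatorname{Re}\kappa|<\frac12+\frac{\delta}{2\pi},\tag{3}$$
*then $\kappa=\pm1$ (hence $\delta>\pi$), and all its outer expansions are single valued around $\chi=0$.*

*Proof.* Replacing $\varepsilon$ by $e^{i\vartheta}\varepsilon$ rotates all the $\mu_j$ by a common angle, which we may choose freely. Also, by Theorem 1(b), a loop made of a single arc is never admissible, because the number of damped eigenvalues would be constant on it.

If $\kappa=0$, the eigenvalues of $\dot\gamma J$ on the circle $\chi=e^{2\pi is}$ are the constants $2\pi i\mu_j$. After a generic rotation this single arc is admissible, which is impossible.

Let $\kappa\ne0$, and put $t=\chi^\kappa/\kappa$ and $\alpha=2\pi|\operatorname{Re}\kappa|$. Then $\mu_j\chi^{\kappa-1}dx=\mu_j\,dt$. A path from $t_0$ to $t_1$ in $t\ne0$, along which $\operatorname{Log}t$ varies by $\pm2\pi i\kappa$, defines a loop turning once around $\chi=0$. Choose the sign so that $\arg t$ increases by $\alpha$. The point $t_0$ is arbitrary.

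If $\alpha<\pi$, the straight segment $[t_0,t_1]$ is such a path. After a generic rotation it is an admissible single arc, which is again impossible.

There remains $\pi\le\alpha<\pi+\delta$. Rotate so that $|\arg\mu_j|\le\pi-\delta/2$ for all $j$, and take $\arg t_0=-\alpha/2$, $\arg t_1=\alpha/2$. Tangents from $t_0$ and $t_1$ touch the small circle $|t|=\rho$ at the angles
$$\psi_-=-\frac\alpha2+\arccos\frac{\rho}{|t_0|},\qquad\psi_+=\frac\alpha2-\arccos\frac{\rho}{|t_1|}.$$
For small $\rho$ we have $-\delta/2<\psi_-<0<\psi_+<\delta/2$. Join $t_0$ to $t_1$ by a polygon whose sides are tangent to this circle at angles $\psi$ increasing from $\psi_-$ to $\psi_+$. Choose $\rho$ and these angles so that none equals any $-\arg\mu_j$.

The side of angle $\psi$ has direction $ie^{i\psi}$, so on it $\operatorname{Re}(\mu_j\,dt)$ has the sign of $-\sin(\psi+\arg\mu_j)$. Since $\psi+\arg\mu_j$ increases inside $(-\pi,\pi)$, this sign can only pass from $+$ to $-$. The loop is admissible, and Theorem 1(a) gives the single valuedness.

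By Theorem 1(b), $\operatorname{Re}(\mu_j\,dt)>0$ for all $j$ on the first side, so $\sum\mu_j\ne0$. Since $\mathbf u^{(0)}$ closes, so does $\operatorname{tr}J=\chi^{\kappa-1}\sum\mu_j$. Thus $\kappa$ is an integer with $0<|\kappa|<3/2$. $\square$

### 2.3 A general stability condition (polynomial ODEs of any order)

Consider a simplified equation
$$u^{(N)}=P_2(u)+\dots+P_D(u),\tag{4}$$
of weight $B$, a positive integer. Here $P_d$ is a homogeneous polynomial of degree $d$ in $u$ and its derivatives, with constant coefficients, and each of its monomials carries $N-B(d-1)$ derivatives in total. Let $a_d$ be the coefficient of $u^{d-1}u^{(N-B(d-1))}$. Put $m=B(D-1)$ and $M=N-m$, and assume $M\ge1$ and $a_D\ne0$.

Define the polynomial $H$ by $P_D(\chi^p)=H(p)\chi^{Dp-M}$. Let $\delta$ be the gap of the roots of
$$\mu^m=\sum_{d=2}^Da_d\,\mu^{B(D-d)}.\tag{5}$$

**Theorem 3.** *If (4) is stable, then $H$ has no zero in the strip*
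$$|\operatorname{Re}p+B|<B\Big(\frac12+\frac\delta{2\pi}\Big),\tag{6}$$
*except possibly $p=0$ and $p=-2$ when $B=1$.*

By Theorem II, the same condition is necessary for every complete equation whose simplified equation is (4).

*Proof.* The change $u=\varepsilon^{-B}U$ gives the stable equation $\varepsilon^mU^{(N)}=\sum_d\varepsilon^{B(D-d)}P_d(U)$. Put
$$z=(U,\dots,U^{(M-1)}),\qquad y_i=\varepsilon^iU^{(M+i)},\quad 0\le i<m.$$
Consider a monomial of $P_d$ with derivative orders $n_1,\dots,n_d$, whose sum is $M+B(D-d)$. In the variables $(z,y)$ it carries the power of $\varepsilon$
$$B(D-d)-\sum_i\max(n_i-M,0)\ \ge0 .$$
This power is zero for $d=D$. For $d<D$, since $M\ge1$, it is zero only when all the $n_i$ but one vanish. We therefore obtain a polynomial system (2) with $h=1$ and, at $\varepsilon=0$,
$$g=\Big(y_1,\dots,y_{m-1},\ P_D(z,y_0)+\sum_{d<D}a_dU^{d-1}y_{B(D-d)}\Big),\qquad\frac{\partial P_D}{\partial y_0}=a_DU^{D-1}.$$

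If $H(p)=0$, then $U=\chi^p$, with $y_i=0$ for $i\ge1$, is a reduced solution. Its matrix $J$ is a companion matrix with eigenvalues $\mu\chi^{p/B}$, where $\mu$ runs over the roots of (5). Hence $\kappa=1+p/B$, and (6) is (3). Theorem 2 gives $p\in\{0,-2B\}$ and $\delta>\pi$. The roots of (5) are invariant under rotation by $2\pi/B$, so $\delta>\pi$ forces $B=1$. $\square$

### 2.4 Examples, and optimality

For quadratic equations, the strip (6) is
$$-\tfrac52<\operatorname{Re}p<\tfrac12\quad(B=1),\qquad\qquad-4<\operatorname{Re}p<0\quad(B=2),$$
whatever the order. Four unstable equations discussed in [1] are now decided by a single root of $H$.

| Equation | $B$ | nonzero root of $H$ | Conclusion |
|---|---|---|---|
| $u'''+uu''-2u'^2=0$ | 1 | $-1$ | unstable |
| $u'''-7uu''+11u'^2=0$ | 1 | $-7/4$ | unstable |
| $u''''+2uu''-3u'^2=0$ | 2 | $-2$ | unstable |
| $u''''+3uu''-4u'^2=0$ | 2 | $-3$ | unstable |

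The last one is Bureau's equation, for which the Fuchsian method needs perturbation order seven. Both exceptions in Theorem 3 occur: Chazy's stable equation $u'''=2uu''-3u'^2$ has $H=-p(p+2)$.

*The strip cannot be widened, for any degree $D\geq2$.* Define the differential polynomial $F_D$ by $F_D(\psi'/\psi)=\psi^{(D)}/\psi$. The equation
$$\big(F_D(u)\big)''=0$$
is stable, since $u=\psi'/\psi$ with $\psi^{(D)}=(c_1x+c_2)\psi$. It has $B=1$ and $P_D=-(u^D)''$, so $H(1/D)=0$. Linearizing $F_D$ at $u=1$ shows that (5) is $((1+\mu)^D-1)/\mu=0$. Its roots $e^{2\pi ij/D}-1$, $0<j<D$, have arguments $\pi/2+\pi j/D$, so $\delta=\pi+2\pi/D$. The branched reduced solution $\chi^{1/D}$ thus lies exactly on the boundary of (6).

Example 2 gives equality in (3) with $\kappa<0$. The scaling $\chi=\varepsilon^2X$, $u=\varepsilon^{-2}U$, $v=\varepsilon^{-1}V$ turns (1) into $U'=-U^2$, $\varepsilon^3V'=-U^2(V^2-U)$. On $(U,V)=(X^{-1},X^{-1/2})$ one finds $J=-2X^{-5/2}$, so $\kappa=-3/2$ and $\delta=2\pi$.

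## 3. Construction of necessary conditions. Poles of rank at most one

We now start from a convergent Laurent series and perturb it into the general solution. Only the germ of that series is used.

### 3.1 Linear equations near a singularity of rank at most one

A linear system meromorphic at $\chi=0$ has formal solutions made of an exponential $e^{Q_i}$, a power $\chi^{s_i}$, and formal series with logarithms [1, §5.2.2]. The $s_i$ are the Thomé indices. The *rank* is the highest degree in $1/\chi$ of the $Q_i$. It is a rational number, equal to zero in the Fuchsian case.

We use two classical facts.

- If the rank is at most one, a meromorphic linear change of the unknown brings the system to the form $\chi^2w'=\hat A(\chi)w$, with $\hat A$ holomorphic at $0$ (cyclic vector and Newton polygon, [16, Chaps. 2–3]).
- A matrix holomorphic and invertible for $R<|t|<\infty$ can be written $S(t)^{-1}E(t)$, with $S$ meromorphic at $\infty$ and $E$ entire and everywhere invertible (Birkhoff [17]).

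The next lemma is a local form of a theorem of Halphen [18, §15.5], and we claim no novelty for it.

**Lemma 2.** *Let $A$ and $k$ be meromorphic at $0$. Let $w'=Aw$ have rank at most one and only single valued solutions.*

*(i) It has a basis of solutions $e^{\mu_j/\chi}\varphi_j(\chi)$, with $\mu_j\in\mathbb C$ and $\varphi_j$ meromorphic at $0$.*

*(ii) If $w'=Aw+k$ has a single valued solution, it has a solution meromorphic at $0$.*

*Proof.* (i) With $t=1/\chi$, we may assume that a fundamental matrix satisfies $W_t=-\hat AW$, with $\hat A$ holomorphic at $t=\infty$. Write $E=SW$ as above. Then
$$\frac{d^jE}{dt^j}=S_jW,\qquad S_0=S,\quad S_{j+1}=\frac{dS_j}{dt}-S_j\hat A,$$
so the order of the pole of $S_j$ at $\infty$ does not increase with $j$. The entire matrices $(d^jE/dt^j)E^{-1}=S_jS^{-1}$ are therefore polynomials of bounded degree, and they are linearly dependent over $\mathbb C$. Hence the entries of $E$ satisfy a linear ODE with constant coefficients.

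Every solution is thus a finite sum $\sum_\mu e^{\mu t}\varphi_\mu$ with $\varphi_\mu$ meromorphic at $\infty$. Distinct exponentials are linearly independent over meromorphic germs, so each term is itself a solution.

(ii) The system $w'=Aw+kc$, $c'=0$ has the same $Q_i$, together with $0$, and its solutions are single valued. In the basis given by (i), some element has a nonzero constant $c$. Its $\mu$ must be zero. $\square$

### 3.2 The local nonFuchsian method

Let $\mathbf u'=\mathbf K(x,\mathbf u)$, $\mathbf u\in\mathbb C^N$, be rational in $\mathbf u$ with coefficients holomorphic at $x_0$. Let $\mathbf u^{(0)}$ be a solution meromorphic at $x_0$, along which the denominators of $\mathbf K$ do not vanish identically. Choose $\rho$ so that, for $0<|\chi|<2\rho$, this solution is holomorphic and these denominators do not vanish.

**Theorem 4.** *Assume that the equation linearized at $\mathbf u^{(0)}$ has rank at most one. All solutions near $\mathbf u^{(0)}$ close along $|\chi|=\rho$ if and only if the equation has a solution, formal in $c=(c_1,\dots,c_N)$,*
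$$\mathbf u=\mathbf u^{(0)}+\sum_{\alpha\in\mathbb N^N,\ \alpha\ne0}c^\alpha\,e^{\alpha\cdot\mu/\chi}\,\varphi_\alpha(\chi),\qquad\mu\in\mathbb C^N,\tag{7}$$
*in which every $\varphi_\alpha$ is a convergent Laurent series with finite principal part, and the $N$ terms of degree one are linearly independent.*

*Proof.* Assume that the solutions close. So do those of the linearized equation, and Lemma 2(i) provides $\mu$ and the terms of degree one.

Suppose the terms of degree less than $n$ are built, and let $\mathbf U(x,c)$ be their sum with $\mathbf u^{(0)}$. Take the exact solution equal to $\mathbf U(x_1,c)$ at a point $x_1$ of the circle. It is holomorphic in $c$ near $0$ and it closes, so its Taylor coefficients $\mathbf u_\alpha$ are single valued. For $|\alpha|<n$ they are those of $\mathbf U$. For $|\alpha|=n$ they satisfy
$$\mathbf u_\alpha'=\mathbf K_{\mathbf u}(x,\mathbf u^{(0)})\,\mathbf u_\alpha+e^{\alpha\cdot\mu/\chi}k_\alpha,$$
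with $k_\alpha$ meromorphic, because the exponentials multiply like the monomials $c^\alpha$. Hence $w=e^{-\alpha\cdot\mu/\chi}\mathbf u_\alpha$ is a single valued solution of
$$w'=\big(\mathbf K_{\mathbf u}+(\alpha\cdot\mu)\chi^{-2}\big)w+k_\alpha.\tag{8}$$
The homogeneous part of (8) has rank at most one and single valued solutions. Lemma 2(ii) provides $\varphi_\alpha$.

Conversely, suppose (7) exists. Its coefficients obey linear equations regular in $0<|\chi|<2\rho$, so they are holomorphic and single valued there. The map $\Phi:c\mapsto\mathbf u(x_1,c)$ is formally invertible, and the return map $\mathcal M$ of the circle satisfies $\mathcal M\circ\Phi=\Phi$. The holomorphic germ $\mathcal M$ therefore has the Taylor series of the identity. $\square$

A stable equation must thus satisfy the following conditions at such a pole.

- **N1.** Each $Q_i$ has the form $\mu_i/\chi$. In particular the rank is $0$ or $1$.
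- **N2.** All Thomé indices are integers.
- **N3.** No logarithm occurs, at first order or in any equation (8).

Each condition is checked on formal series, and nothing has to be summed.

### 3.3 Examples, and optimality

In [1, §§5.8.2–5.8.3], the rank $1/2$ of Bureau's equation and the noninteger Thomé indices of Bianchi IX are both left inconclusive, because the series may diverge. By N1 and N2, each proves instability.

Here is a case which neither [3] nor [4] decides:
$$u''=6u^2+x,\qquad v''=(u^2+au')v .$$
At a pole $u=\chi^{-2}+O(\chi^2)$, the only Laurent series for $v$ is zero. The equation for $u$ is (P1), so all the Fuchsian conditions hold, and no closed form is available. The linearized equation at $v=0$ has the formal solutions $e^{\pm1/\chi}\chi^{1\pm a}(1+\dots)$. By N2, the system is unstable for every noninteger $a$.

*Theorem 4 fails at every rational rank $k>1$.* Let $dv/dt=\mathcal A(t)v$ be the companion system of
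$$\psi^{(q)}=t^{r}\psi\quad\text{if }k=1+r/q\notin\mathbb Z,\qquad\quad\psi_{tt}-t^{k-1}\psi_t+\tfrac12t^{k-2}\psi=0\quad\text{if }k\in\mathbb Z.$$
The polynomial system $u'=-u^2$, $v'=-u^2\mathcal A(u)v$ is stable, since $u=1/\chi$ and $v$ is entire in $1/\chi$. Its linearization at $(1/\chi,0)$ has rank $k$. In the first case it has branched $Q_i$. In the second case it has a formal solution $t^{1/2}(1+\dots)$, with a noninteger index.

## 4. An example in cosmology: the missing solution of Bianchi IX

The branching of this solution occurs far from the pole where the test was performed. We detect it at a nonFuchsian pole of a neighbouring axisymmetric solution.

The model and the family in question are
$$(\operatorname{Log}A)''=A^2-(B-C)^2\quad\text{and cyclically},\tag{9}$$
$$A=\tau^{-1}+a\tau+O(\tau^3),\qquad B=\tau^{-1}+b\tau+O(\tau^3),\qquad C=\tau^{-1}+c\tau+O(\tau^3).\tag{10}$$
The four parameters are $a,b,c$ and the origin of $\tau$.

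With $\tau(A,B,C)=(e^\alpha,e^\beta,e^\gamma)$, equation (9) reads $\tau^2\alpha''-2\alpha=e^{2\alpha}-1-2\alpha-(e^\beta-e^\gamma)^2$. For $n\ge2$, the coefficient of $\tau^{2n}$ is obtained from the previous ones by dividing by $2n(2n-1)-2\geq10$. The usual majorant argument then shows that $\alpha,\beta,\gamma$ are jointly holomorphic in $(\tau,a,b,c)$ near $\tau=0$. Rescaling $\tau$ multiplies $(a,b,c)$ by a common factor.

Two subfamilies are known to be single valued.

- On the plane $a+b+c=0$ lies the Euler solution [19]: $A=-\wp'/(2(\wp-e_1))$ and cyclically, with $(e_1,e_2,e_3)=(a,b,c)$.
- On the plane $b=c$ lies the Taub solution [20]. If $a+b\ne0$, it can be rescaled to
$$A=\frac{k}{\sin k\tau},\quad B=C=\frac{\sin k\tau}{k\sin^2\tau},\qquad a=\frac{k^2}6,\quad b=c=\frac13-\frac{k^2}6.\tag{11}$$

**Theorem 5.** *Consider a nonzero point of the plane $a+b+c=0$, or a point of the plane $b=c$ with $a+b\ne0$. In a neighbourhood of this point in $\mathbb C^3$, the solution (10) is multivalued for all $(a,b,c)$ outside a proper analytic subset. In particular, the Euler solution has no single valued four-parameter extrapolation (10).*

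*Proof. First step: linearization.* From (9), $(\operatorname{Log}(B/C))''=2(B-C)(B+C-A)$. Replace $(b,c)$ in (11) by $(b+\sigma,b-\sigma)$. The function $W=\partial_\sigma\operatorname{Log}(B/C)|_{\sigma=0}=2\tau^2+\dots$ is nonzero and satisfies $W''=(4B^2-2AB)W$. With $\tau=n\pi+\phi$, this is
$$W''=\frac1{\sin^2\phi}\left(\frac{4\sin^2(k\phi+\theta)}{k^2\sin^2\phi}-2\right)W,\qquad\theta=n\pi k.\tag{12}$$
Regard $k\neq0$ and $\theta$ as independent, and let $T(k,\theta)$ be the trace of the monodromy of (12) around $\phi=0$. It is holomorphic, and $\pi$-periodic in $\theta$. The monodromy has determinant one. So if one nonzero solution closes around $\phi=0$, then $T=2$.

*Second step: $T(1,\pi/2)\ne2$.* For these values, the change $z=i\cot\phi$ turns (12) into
$$\big((1-z^2)W_z\big)_z=(4z^2+2)W,\tag{13}$$
and $\phi=0$ becomes $z=\infty$. Each of the points $z=\pm1$ has the double exponent $0$. Its monodromy, based at $z=0$, is therefore $1+N_\pm$, where $N_\pm\ne0$ is nilpotent, with kernel and image equal to the line of solutions holomorphic at $\pm1$. Hence $T=2+\operatorname{tr}(N_+N_-)$, and $T=2$ only if these two lines coincide.

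In that case (13) would have a nonzero solution holomorphic on $[-1,1]$. Multiplying by $\overline W$ and integrating would give
$$-\int_{-1}^1(1-z^2)|W_z|^2\,dz=\int_{-1}^1(4z^2+2)|W|^2\,dz,$$
which is impossible.

*Third step: the Taub plane.* The function $T_n(k)=T(k,n\pi k)$ is entire, because $\sin(k\tau)/k$ is. Moreover
$$T_n\Big(1+\frac1{2n}\Big)=T\Big(1+\frac1{2n},\frac\pi2\Big)\longrightarrow T\Big(1,\frac\pi2\Big)\ne2\qquad(n\to\infty).$$
Fix $n$ such that $T_n\not\equiv2$.

Given $k_0$, take a loop $\Gamma$ which starts near $\tau=0$, goes to a small circle around $n\pi$, turns once and returns by the same way, avoiding the zeroes and poles of (11). For $(a,b,c)$ in a ball around the corresponding point, (10) continues along $\Gamma$. The difference $\Delta(a,b,c)$ between its final and initial Cauchy data is holomorphic. If $\Delta$ vanished identically, $W$ would close along $\Gamma$ for all $k$ near $k_0$, which would give $T_n\equiv2$. So $\Delta\not\equiv0$, and (10) is multivalued wherever $\Delta\ne0$.

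*Fourth step: the Euler plane.* Its nonzero points with two equal coordinates are, up to scale and permutation, the case $k_0=2$ of the third step. Its other nonzero points form a connected set $\mathcal P$. Choose $e(0)\in\mathcal P$ in the ball obtained for $k_0=2$, and join it to any other point of $\mathcal P$ by a path $e(s)$ in $\mathcal P$.

The zeroes and poles of the Euler solution form the lattice of half-periods. Following a basis of this lattice defines a continuous family of invertible real linear maps $L_s$, with $L_0=1$. The loops $\Gamma_s=L_s\Gamma$ then avoid the lattice of $e(s)$. Take the base point of $\Gamma$ so close to $0$ that those of all $\Gamma_s$ lie in the domain of convergence of (10).

For $s$ near $s_0$ and parameters in a fixed ball around $e(s_0)$, the solution closes along $\Gamma_s$ exactly when it closes along $\Gamma_{s_0}$. By the identity theorem, the set of $s$ for which the difference $\Delta$ along $\Gamma_s$ vanishes identically near $e(s)$ is both open and closed. It does not contain $0$, so it is empty. $\square$

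## 5. The amended Painlevé test

The test of [1, §6.6] is unchanged for Fuchsian families. For a family with fewer indices than the order, steps 4 to 7 should be amended as follows.

**Step A.** Do not conclude from a noninteger leading power or index alone. Example 2 and §3.3 show that a stable equation may have one.

**Step B.** If a scaling puts the equation in the form (2), compute $\kappa$ and $\delta$. When (3) holds, require $\kappa=\pm1$ and the single valuedness of the outer expansions. The family need not converge. For an equation (4), begin by locating the zeroes of $H$ with respect to the strip (6).

**Step C.** If the family is a convergent Laurent series of rank at most one, require N1, N2 and N3.

**Step D.** In the remaining cases, look for an admissible loop and apply Theorem 1, or use the global method of [4].

## 6. Conclusion

Singular perturbations and formal nonFuchsian expansions both give rigorous stability conditions, the former under inequality (3) and the latter up to rank one. Stable equations show that the inequality cannot be relaxed to an equality, and that the rank cannot be raised.

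These conditions are not sufficient for the Painlevé property, and we give no bound on the perturbation order needed in N3. The threshold in (3) is shown to be sharp for $\delta=\pi+2\pi/D$, $D\ge2$; for other gaps its sharpness is open. Theorem 5 is local in the parameters and does not list all single valued solutions of Bianchi IX.

## References

1. R. Conte, The Painlevé approach to nonlinear ordinary differential equations, in *The Painlevé property, one century later* (Springer, 1999); solv-int/9710020.
2. R. Conte, Perturbative methods for the Painlevé test, solv-int/9812007.
3. R. Conte, A. P. Fordy and A. Pickering, Physica D **69** (1993) 33–58.
4. M. Musette and R. Conte, Phys. Lett. A **206** (1995) 340–346.
5. J. Chazy, Acta Math. **41** (1918) 29–69.
6. M. D. Kruskal, N. Joshi and R. Halburd, Analytic and asymptotic methods for nonlinear singularity analysis, solv-int/9710023.
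7. H. Chiba, Kovalevskaya exponents and the space of initial conditions of a quasi-homogeneous vector field, arXiv:1407.1511.
8. J. C. Rebelo, Complete polynomial vector fields on $\mathbb C^2$, Part I, math/0210392, and references therein.
9. S. Sobolevsky, Painlevé classification of polynomial ordinary differential equations of arbitrary order and second degree, arXiv:1410.2649, and references therein; see also arXiv:1412.8761.
10. A. Latifi, M. Musette and R. Conte, Phys. Lett. A **194** (1994) 83–92; **197** (1995) 459–460.
11. J. Springael, R. Conte and M. Musette, Regul. Chaotic Dyn. **3**, no. 1 (1998) 3–8.
12. R. Conte, A closed-form solution in a dynamical system related to Bianchi IX, arXiv:0712.0209.
13. M. Hukuhara, Publ. RIMS Kyoto Univ. A **3** (1967) 139–150.
14. F. W. J. Olver, *Asymptotics and special functions* (Academic Press, 1974).
15. W. A. Coppel, *Dichotomies in stability theory*, Lecture Notes in Math. 629 (Springer, 1978).
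16. M. van der Put and M. F. Singer, *Galois theory of linear differential equations* (Springer, 2003).
17. G. D. Birkhoff, A theorem on matrices of analytic functions, Math. Ann. **74** (1913) 122–133.
18. E. L. Ince, *Ordinary differential equations* (Longmans, 1926).
19. V. A. Belinskii, G. W. Gibbons, D. N. Page and C. N. Pope, Phys. Lett. B **76** (1978) 433–435.
20. A. H. Taub, Ann. of Math. **53** (1951) 472–490.
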